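\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Route to the Scherk-Like Translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Hoffman, Mart\'in and White on the
existence, uniqueness and limits of Scherk-like translators. It needs neither
the classification of translating graphs, nor Morse-Rad\'o counting, nor the
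determination of Gauss images. One clause of the theorem, about angles tending
to $0$, is false as stated for widths $\ge\pi$; we prove the correct version.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A {\bf translator} is a surface in $\RR^3$ whose mean curvature vector is
$-\ee_3^\perp$, so that mean curvature flow moves it straight down with unit
speed. Hoffman, Mart\'in and White~\cite{HMW} found a two-parameter family of
translators modeled on Scherk's doubly periodic minimal surfaces, and they
obtained helicoids and pitchforks as limits.

Their proof controls limits by means of the classification of complete
translating graphs~\cite{HIMW}, which rests on work of Wang~\cite{Wang} and of
Spruck and Xiao~\cite{SX}. For uniqueness, they count ends of level sets, show
that the Gauss curvature is negative, find the asymptotics over half-strips,
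and compute the Gauss images. Later work, such as the uniqueness of helicoids
and pitchforks~\cite{MSTW}, takes those results as its starting point. We know
of no other proof.

Here three observations replace all of those steps. First, the unit normal of a
translating graph is a uniformly Lipschitz function of $(x,y)$, so a sequence
of graphs can degenerate only along a few straight lines
(\S\ref{polygons}). Second, one explicit barrier (Lemma~\ref{barrier}) accounts
for the threshold width $\pi$ and keeps limits from losing width. Third, a
nontrivial tangency between two of the graphs would persist while one domain is
slid completely off the other (\S\ref{uniqueness}). This treats parallelograms
and half-strips together, and it requires no information at infinity.

\section*{Translating Graphs}

For a function $u(x,y)$, put $W=\sqrt{1+|Du|^2}$ and $X=Du/W$. The upward unit
normal to the graph is $\nu=(-X,1/W)$. The graph is a translator when
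$\Div X=-1/W$, that is, when
\[
 Qu:=(1+u_y^2)u_{xx}-2u_xu_yu_{xy}+(1+u_x^2)u_{yy}+1+|Du|^2=0 .
\]
We then call $u$ a translator as well. Such functions are real analytic. The
operator $Q$ obeys the comparison principle, and the difference of two
translators solves a linear elliptic equation with no zeroth-order term. For
$w\ge\pi$, an example on $\RR\times(0,w)$ is the {\bf tilted grim reaper}
\[
 g_w(x,y)=(w/\pi)^2\log\sin(\pi y/w)-\tau_w\,x,
 \qquad \tau_w=\sqrt{(w/\pi)^2-1}.
\]
Translators are the minimal surfaces of Ilmanen's metric
$e^{-z}\delta_{ij}$~\cite{Ilm}. In particular, one that is smooth up to a
vertical boundary line extends smoothly by the half-turn about that line
(Schwarz reflection).

Besides linear elliptic theory, we use three general results. The first is
Serrin's theorem \cite[p.~478]{Ser} (see also \cite[\S4]{Lop}): \emph{on a
bounded, smooth, convex planar domain, $Qu=0$ has a unique solution with given
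smooth boundary values, and it is smooth up to the boundary.} The other two are
the curvature estimate for stable minimal surfaces and the regularity of
area-minimizing surfaces. They are stated in the appendix.

\section*{Borrowed Ideas}

No result of~\cite{HMW} is used, but several ideas come from that paper:
adjusting the length of the parallelogram to fix the height at its center,
matching gradients by a translation and then rotating slightly, using the tilt
to push distant sheets down, and the calibration in the appendix. The chords of
\S\ref{polygons} are the divergence lines of Jenkins and Serrin~\cite{JS} and
Mazet~\cite{Maz}. Lemma~\ref{curvature} is the analog for translators of a
classical estimate for minimal graphs~\cite{FO}. That smoothness along the
vertical lines need not be assumed was observed for helicoids and pitchforks
in~\cite{MSTW}, where rotated grim reapers also serve as barriers over
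triangles, as they do in our \S\ref{zero}.

\section{The Main Theorem}

For $0<\alpha<\pi$, $0<w<\infty$ and $0<L\le\infty$, set
\[
 P(\alpha,w,L)=\{(x,y): 0<y<w,\ \ 0<x-y\cot\alpha<L\}.
\]
We write $Z$ for the $z$-axis and $\rho$ for the half-turn about $Z$.

\begin{theorem}\label{main}
Let $0<\alpha<\pi$ and $0<w<\infty$.
\begin{enumerate}[\upshape(1)]
\item For exactly one $L=L(\alpha,w)\in(0,\infty]$, the region $P(\alpha,w,L)$
carries a translator equal to $-\infty$ on the horizontal sides and to
$+\infty$ on the remaining side or sides. This $L$ is finite precisely when
$w<\pi$.
\item That translator is determined up to an additive constant. The closure of
its graph is a smooth surface bounded by the vertical lines through the
vertices. Exactly one choice $u_{\alpha,w}$ makes
$(\cos\frac\alpha2,\sin\frac\alpha2,0)$ tangent to this surface at the origin.
\item Repeated Schwarz reflection produces from it a complete embedded
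translator $\Ss_{\alpha,w}$, doubly periodic if $w<\pi$ (a {\bf Scherk
translator}) and singly periodic if $w\ge\pi$ (a {\bf Scherkenoid}).
\item Each sequence $\alpha_i\to\pi$ has a subsequence along which
$\Ss_{\alpha_i,w}$ converges smoothly to a translator $M$.
 \begin{enumerate}[$\bullet$]
 \item If $w<\pi$, then for some $\hat x$, $M$ contains the vertical lines
 through the points $n(\hat x,w)$, $n\in\ZZ$, and the rest of $M$ projects
 diffeomorphically onto $\{y\notin w\ZZ\}$.
 \item If $w>\pi$, then $M$ is a {\bf pitchfork}: it is complete and simply
 connected, it contains $Z$, and $M\setminus Z$ projects diffeomorphically onto
 $\{0<|y|<w\}$.
 \item If $w=\pi$, the component of $M$ through the origin is a pitchfork.
 \end{enumerate}
\item Let $\alpha\to0$. If $w<\pi$, then $\Ss_{\alpha,w}$ converges smoothly to
the planes $y=nw$, $n\in\ZZ$. If $w\ge\pi$, then suitable vertical translates
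of $\Ss_{\alpha,w}$ converge smoothly to those planes, while $\Ss_{\alpha,w}$
itself converges smoothly to the single plane $y=0$.
\end{enumerate}
\end{theorem}

This is Theorem~2.3 of~\cite{HMW} (we refer to the arXiv version), with one
necessary change. There $\Ss_{\alpha,w}$ is said to converge to all the planes
$y=nw$ for every $w$, and no proof of that clause is given. By (5), the clause
is false for $w\ge\pi$ under the normalization in (2).

Assertions (1)--(3) are proved in \S\S\ref{scherk}--\ref{uniqueness}, (4) in
\S\ref{pi}, and (5) in \S\ref{zero}. As a supplement, we show in
Proposition~\ref{connected} that $M$ is connected when $w=\pi$, a question left
open in~\cite{HMW}.

\section{Graphs over Polygons}\label{polygons}

\begin{definition}
A {\bf polygon} is a convex open set $\Omega\subset\RR^2$, possibly unbounded,
with a finite set $V\subset\partial\Omega$ of vertices. We require each
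component of $\partial\Omega\setminus V$ (each {\bf side}) to be straight and
to carry a sign, and the sign to change at every vertex. The angle at a vertex
may be $\pi$. A {\bf solution} on $\Omega$ is a translator that tends to
$\pm\infty$ at every point of each side with sign $\pm$. A {\bf chord} is an
open segment, ray or line in $\Omega$ whose endpoints, if any, are vertices.
\end{definition}

Call $\overline G\setminus G$ the {\bf edge} of a graph $G$. By
Lemma~\ref{curvature}, there is an absolute constant $C$ such that, at points
of a translating graph whose distance from the edge is at least $r\in(0,1]$,
\begin{equation}\label{lip}
 |D\nu|\le C/r \qquad\text{and}\qquad |\nu'|\le C\nu_3/r .
\end{equation}
Here $D$ is the derivative in $(x,y)$, and the prime is the arclength
derivative along a level curve.

\begin{proposition}\label{convergence}
Let $\Omega$ be a polygon, let $\Omega_i$ be convex open sets whose closures
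converge locally in Hausdorff distance to $\overline\Omega$, and let
$u_i:\Omega_i\to\RR$ be translators that vanish at a fixed point $q\in\Omega$.
Suppose that, whenever $p_i\in\partial\Omega_i$ converge to a point of a side
with sign $\pm$, the boundary values $u_i(p_i)\in[-\infty,\infty]$ exist for
large $i$ and tend to $\pm\infty$. Then, along a subsequence, the fields $X_i$
converge locally uniformly in $\Omega$ to a field $X$, and either
\begin{enumerate}[\upshape(a)]
\item on some chord, $X$ is a constant unit vector normal to the chord, or
\item $u_i$ converges smoothly to a solution on $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
The convergence of $X_i$ follows from~\eqref{lip}. Choose $T_i\to\infty$ so
slowly that, on each compact subset of $\RR^2\setminus V$, the boundary values
eventually satisfy $|u_i|\ge T_i+2$.

{\bf Step 1: level curves.} Suppose that $p_i\to p$ and that $X_i(p_i)$ tends
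to a unit vector $e$. Let $\sigma$ be a compact segment through $p$
perpendicular to $e$, and suppose that $\sigma\times\{u_i(p_i)\}$ stays a
definite distance from the edge of the graph of $u_i$. Then
\begin{equation}\label{level}
 \sigma\subset\overline\Omega, \qquad\text{and}\qquad
 X=e \ \text{ on } \sigma\cap\Omega .
\end{equation}
Indeed, $\nu_3\to0$ at $p_i$. By the second inequality in~\eqref{lip} and
Gronwall's lemma, $X_i=e+o(1)$ on any bounded length of the level curve through
$p_i$, as long as it remains near $\sigma$. So the curve is nearly straight,
and it cannot end near $\sigma$. It therefore contains arcs converging to
$\sigma$, which gives~\eqref{level}.

{\bf Step 2: the interior.} Suppose (a) fails. Let $K\subset\Omega$ be compact
and convex, with $q\in K$. We claim that $|Du_i|$ is uniformly bounded on
$K\cap\{|u_i|\le T_i\}$. If not, along a subsequence that set contains points
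$p_i\to p$ as in Step~1. Take the line through $p$ perpendicular to $e$, remove
$V$, and apply~\eqref{level} to the compact segments of the component
containing $p$. That component lies in $\overline\Omega$, hence in $\Omega$ by
convexity, and it is a chord as in (a). This proves the claim. Since
$u_i(q)=0$, it follows that $u_i$ and $Du_i$ are bounded on $K$. By elliptic
estimates, a subsequence converges smoothly to a translator $u$ on $\Omega$.

{\bf Step 3: the sides.} Let $p$ lie on a $+$ side with outward unit normal
$n$; the other sign is handled symmetrically. Near $p$, the
estimates~\eqref{lip} hold with a fixed $r$ wherever $u_i\le T_i+1$. Let
$p_i\to p$ with $u_i(p_i)\le T_i$. Move from $p_i$ in the direction $n$ until
$u_i$ has first increased by $1$. This happens before $\partial\Omega_i$ is
reached, hence within distance $o(1)$. So we pass points $p_i'$ at which
$\partial_nu_i\to+\infty$. Any limit $e$ of $X_i(p_i')$ is a unit vector with
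$e\cdot n\ge0$. By~\eqref{level}, a short segment centered at $p$ and
perpendicular to $e$ lies in $\overline\Omega$. Thus $e=n$, and
$X_i(p_i)\to n$ by~\eqref{lip}.

A diagonal argument now shows that $X$ extends continuously to the side, with
value $n$. The limit $\nu$ is Lipschitz near $p$, so there $\nu_3=O(d)$, where
$d$ is the distance to the side. Hence $\partial_nu=(X\cdot n)/\nu_3$ is at
least a positive multiple of $1/d$, and $u\to+\infty$ at $p$.
\end{proof}

\begin{corollary}\label{sides}
For a solution $u$ on a polygon, $X$ extends continuously to each side with
sign $\pm$, where it is $\pm$ the outward unit normal. There is an absolute
constant $c\in(0,1)$ such that, if $\{x\}\times(0,w)$ joins two horizontal $-$
sides and has distance at least $1$ from $V$, then $u(x,\cdot)$ attains its
maximum in $[c,w-c]$.
\end{corollary}

\begin{proof}
Apply Step~3 to a constant sequence. On the segment, $X\cdot\ee_2$ is
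$C$-Lipschitz, equals $\pm1$ at the ends, and vanishes at the maximum.
\end{proof}

The next proposition is deduced in the appendix from standard regularity
theory.

\begin{proposition}\label{lines}
Let $u$ be a solution on a polygon $\Omega$, and let $\Dd$ be the closure of
its graph.
\begin{enumerate}[\upshape(i)]
\item $\Dd$ is a smooth surface with boundary $V\times\RR$. As
$z\to\pm\infty$, $\Dd-z\ee_3$ converges smoothly to the closed vertical faces
over the sides with sign $\pm$.
\item Let $v$ be a vertex with angle $\beta$, and let $\theta(z)$ be the angle
from the $-$ side to the tangent half-plane of $\Dd$ at $(v,z)$. Then
$\theta:\RR\to(0,\beta)$ is an increasing diffeomorphism, and the Gauss map is
nonsingular along $\{v\}\times\RR$. Every limit of $X$ at $v$ is a unit vector
with $X\cdot a\ge0$, where $a$ is the direction in which the $+$ side leaves
$v$.
\item Let $u_i$ be solutions on polygons $\Omega_i$, and disregard sides that
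leave every compact set. If $\Omega_i\to\Omega$, if the $+$ sides converge
one-to-one to those of $\Omega$, and if $u_i\to u$, then $\Dd_i\to\Dd$
smoothly. If instead there is just one $+$ side, and both it and $\Omega_i$
converge to a ray $R$, then $\Dd_i\to R\times\RR$ smoothly.
\end{enumerate}
\end{proposition}

\section{Scherk Translators}\label{scherk}

\begin{lemma}\label{barrier}
Let $k\ge1$ and $0<h<k\pi$. There are $\ell=\ell(h,k)<\infty$ and a smooth
function $\psi$ on $(-\ell,\ell)\times[-h/2,h/2]$ such that
\begin{enumerate}[\upshape(1)]
\item $\psi_y$ is bounded, and $\psi\to+\infty$ uniformly as $x\to\pm\ell$;
\item if $u$ is a translator with $1+u_x^2\ge k^2$, then $u-\psi$ has no
interior local maximum.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $1<\mu<k\pi/h$ and $0<\delta<(\mu-1)/k^2$. Put $\ell=\pi/(2\delta)$ and
\[
 \psi=\frac{k^2}{\mu}\log\cos\frac{\mu y}{k}-\frac1\delta\log\cos\delta x .
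\]
Then $\psi_{xx}=\delta(1+\psi_x^2)$ and $\psi_{yy}=-\mu(1+\psi_y^2/k^2)$. At a
local maximum of $u-\psi$ we would have $Du=D\psi$, so $1+\psi_x^2\ge k^2$, and
\[
 0=Qu\le Q\psi\le(\delta k^2-\mu+1)(1+\psi_x^2)(1+\psi_y^2/k^2)<0. \qedhere
\]
\end{proof}

\begin{theorem}\label{narrow}
If $w<\pi$, there is a solution on $P(\alpha,w,L)$, symmetric about the center,
for some $L$ with
\begin{equation}\label{length}
 \frac{w}{\sin\alpha}\le L\le\frac{w}{\sin\alpha}+2\ell(w,1).
\end{equation}
\end{theorem}

\begin{proof}
Move the center of the parallelogram to the origin. In the coordinates
$s=\pi(x-y\cot\alpha)/L$ and $t=\pi y/w$, it is the square $|s|,|t|<\pi/2$. For
$i\ge2$, let $u_{i,L}$ be the translator on the smooth convex subdomain
$\{\cos s\cos t>1/i\}$ that agrees on the boundary with
\[
 \phi=\frac{w}{\pi\sin\alpha}\,\log\frac{\cos t}{\cos s}.
\]
By uniqueness, $u_{i,L}$ is even, so $Du_{i,L}(0)=0$. By the implicit function
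theorem, $u_{i,L}(0)$ is continuous in $L$.

At the left endpoint of~\eqref{length}, $\phi$ is Scherk's minimal graph over a
rhombus. Thus $Q\phi=1+|D\phi|^2>0$, and $u_{i,L}(0)\ge\phi(0)=0$.

At the right endpoint, the closed band $\{|x|\le\ell\}$ misses the closures of
the nonhorizontal sides. So the boundary values $u_{i,L}=\phi$ within the band
tend uniformly to $-\infty$ as $i\to\infty$. By Lemma~\ref{barrier} with $k=1$
and $h=w$, the maximum of $u_{i,L}-\psi$ is attained at one of those boundary
points. As $\psi$ is bounded below, $u_{i,L}(0)\to-\infty$.

Hence for large $i$ there is an $L_i$ in the interval~\eqref{length} with
$u_{i,L_i}(0)=0$. Pass to a subsequence with $L_i\to L$ and apply
Proposition~\ref{convergence}. The only chords are the diagonals. Both pass
through the center, where $X=0$, so alternative (b) holds.
\end{proof}

\section{Scherkenoids}

\begin{theorem}\label{wide}
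If $w\ge\pi$, there is a solution on $P=P(\alpha,w,\infty)$.
\end{theorem}

\begin{proof}
The polygon $P$ has no chords, so any sequence satisfying the hypotheses of
Proposition~\ref{convergence} will do.

Fix $q\in P$. Let $(s,t)$ be orthonormal coordinates with $s=0$ on the
nonhorizontal side and $s>0$ in $P$. For large $i$, take a smooth convex domain
$\Omega_i\Subset P$ containing all $p\in P$ with $|p|\le i$ and
$\operatorname{dist}(p,\partial P)\ge1/i$. Let $\chi_i(s)\in[0,1]$ be smooth,
equal to $1$ for $s\le1/i$ and to $0$ for $s\ge2/i$. For $\lambda>0$, let
$v_\lambda$ be the translator on $\Omega_i$ with boundary values
$g_w+\lambda\chi_i$. With $R=\sup_{\Omega_i}s$, we have for large $\lambda$
\[
 g_w\le v_\lambda\le
 \lambda-\frac{\lambda}{R}\Big(s-\frac2i\Big)-t^2+\sup_{\Omega_i}(g_w+t^2).
\]
Indeed, these inequalities hold on $\partial\Omega_i$, and $Q$ applied to the
right side is $4t^2-1-(\lambda/R)^2<0$. Since $s(q)>2/i$, it follows that
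$\lambda-v_\lambda(q)\to\infty$ as $\lambda\to\infty$.

Choose $\lambda$ so large that $u_i:=v_\lambda-v_\lambda(q)$ is at least $i$ on
$\partial\Omega_i\cap\{s\le1/i\}$. On $\partial\Omega_i\cap\{s\ge2/i\}$ we have
$u_i\le g_w-g_w(q)$, and this tends to $-\infty$ at the horizontal sides. Thus
Proposition~\ref{convergence} applies.
\end{proof}

\section{Uniqueness}\label{uniqueness}

We use a familiar local fact. Suppose that $u$ and $v$ are translators on a
connected open set, that $u-v$ is not constant, and that $D(u-v)(p)=0$. The
first nonconstant term of the Taylor series of $u-v$ at $p$ has degree $m\ge2$,
and it is harmonic after a linear change of variables. So $p$ is an isolated
zero of $D(u-v)$, of index $1-m\ne0$. Consequently, \emph{a critical point
persists when $v$ is moved by a small rigid motion of the plane.}

\begin{theorem}[Sliding Theorem]\label{sliding}
Let $u$ be a solution on $P=P(\alpha,w,L)$. Let $v$ be a solution on a
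translate $P'$ either of $P(\alpha,w,L')$ or of the strip $\RR\times(0,w)$ with
two $-$ sides. If $u-v$ has a critical point in $P\cap P'$, then $P'=P$ and
$u-v$ is constant.
\end{theorem}

\begin{proof}
Let $a=(\cos\alpha,\sin\alpha)$. By Corollary~\ref{sides} and
Proposition~\ref{lines}(ii), for either function every boundary limit of $X$ is
a unit vector, and
\begin{equation}\label{signs}
\begin{aligned}
 &X=\ee_2 \text{ on the lower side},
 &&X\cdot a\le0 \text{ off the closure of that side},\\
 &X=-\ee_2 \text{ on the upper side},
 &&X\cdot a\ge0 \text{ off the closure of that side}.
\end{aligned}
\end{equation}
If $u-v$ is constant, then neither domain contains a boundary point of the
other, since $|X|<1$ at interior points. So $P=P'$.

Suppose that $u-v$ is not constant. By persistence we may translate $v$
slightly, so that $P'$ lies between the lines $y=b$ and $y=b+w$ with $b\ne0$,
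and so that no line contains nonhorizontal sides of both $P$ and $P'$.
Reflecting in $y=w/2$ if necessary (this replaces $\alpha$ by $\pi-\alpha$), we
may assume $b>0$. Rotate $v$ counterclockwise about the origin by a small angle
$\eps>0$, and then translate it by $ta$, $t\ge0$. Call the result
$v_t:P_t\to\RR$. Since $x$ is bounded below on $P$, the following hold if
$\eps$ is small enough.
\begin{enumerate}[\upshape(1)]
\item $u-v_0$ has a critical point.
\item $\overline P$ lies strictly below the line of the upper side of $P_t$,
and the closed lower side of $P$ lies strictly below the line of the lower side
of $P_t$.
\item The sets $\overline P\cap\overline{P_t}$ are uniformly bounded, and they
are empty for large $t$.
\item The closed nonhorizontal sides of $P_t$ miss those of $P$ for all $t$.
\end{enumerate}
For (3), note that the lower side of $P_t$ has positive slope and rises with
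$t$. For (4), note that the translation is parallel to the nonhorizontal sides
of $P$.

We claim that the set
\[
 N=\{(t,p): t\ge0,\ p\in P\cap P_t,\ Du(p)=Dv_t(p)\}
\]
is compact. If not, then by (3) it has a limit point $(t,p)$ with
$p\in\partial(P\cap P_t)$, and at $p$ the fields of $u$ and $v_t$ have a common
limit $X$. This is a unit vector, so $p\in\partial P\cap\partial P_t$. By (4)
and (2), $p$ lies on the open upper side of $P$ or on the open lower side of
$P_t$. In the first case $X=-\ee_2$. But by (2) and~\eqref{signs} for $v_t$,
$X$ has nonnegative inner product with
$(\cos(\alpha+\eps),\sin(\alpha+\eps))$, a contradiction. In the second case
$X\cdot a=\sin(\alpha-\eps)>0$, contrary to (2) and~\eqref{signs} for $u$. This
proves the claim.

In particular, $u-v_t$ is never constant on a nonempty $P\cap P_t$. So the
projection of $N$ to $[0,\infty)$ is relatively open, by persistence. It is
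also compact and nonempty, which is impossible.
\end{proof}

\begin{corollary}\label{tilt}
If $w\ge\pi$, a solution on $P(\alpha,w,\infty)$ satisfies $u_x<-\tau_w$.
\end{corollary}

\begin{proof}
If $u_x=-\tau_w$ at some point, then a translate of $g_w$ has the same gradient
as $u$ there, contrary to Theorem~\ref{sliding}. So $u_x+\tau_w$ has one sign.
That sign is negative because $u=+\infty$ on the left side.
\end{proof}

\begin{proof}[Proof of Assertions (1)--(3) of Theorem~\ref{main}]
Let $u$ and $v$ be solutions on $P(\alpha,w,L)$ and $P(\alpha,w,L')$. By
Proposition~\ref{lines}(ii), each of the two surfaces has exactly one point on
$Z$ with $\theta=\alpha/2$. At both points
$X=(-\sin\frac\alpha2,\cos\frac\alpha2)$, so the normals agree. The Gauss maps
are nonsingular there, and they take $Z$ into the equator. Hence both Gauss
images contain all points of the open upper hemisphere near that normal. Thus
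$Du$ and $Dv$ have a value in common, and Theorem~\ref{sliding} applies to a
translate of $v$. We conclude that $L=L'$ and that $u-v$ is constant. Together
with Theorems~\ref{narrow} and~\ref{wide} and Proposition~\ref{lines}, this
proves (1) and (2).

Let $\Dd=\Dd_{\alpha,w}$ be the closure of the graph of $u_{\alpha,w}$. If
$w<\pi$, central symmetry shows that the half-turn about a boundary line moves
$\Dd$ by a diagonal of $P$. Therefore
\begin{equation}\label{double}
 \Ss_{\alpha,w}=\Dd+\ZZ d_++\ZZ d_-,
 \qquad d_\pm=(L\pm w\cot\alpha,\ \pm w,\ 0).
\end{equation}
If $w\ge\pi$, then
\begin{equation}\label{single}
 \Ss_{\alpha,w}=\bigcup_{n\in\ZZ}\big(\Dd^n\cup\rho\Dd^n\big),
 \qquad \Dd^n=\Dd+2n(w\cot\alpha,w,0).
\end{equation}
In both cases the pieces are graphs over disjoint domains, and exactly two of
them meet along each vertical line. This proves (3).
\end{proof}

\section{The Limit as $\alpha$ Tends to $\pi$}\label{pi}

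Let $\alpha_i\to\pi$, and write $u_i$, $P_i$, $L_i$, $\Dd_i$ for the
corresponding objects. The $P_i$ converge to the strip $\Omega=\RR\times(0,w)$.
If $w<\pi$, then by~\eqref{length} $L_i\to\infty$, while the upper right vertex
$(L_i+w\cot\alpha_i,w)$ stays bounded. We may assume that it converges to a
point $(\hat x,w)$.

Make $\Omega$ a polygon by giving it the limiting vertices and signs. On $y=0$
the sign is $+$ for $x<0$ and $-$ for $x>0$. On $y=w$ it is $-$, except that
for $w<\pi$ it is $+$ where $x>\hat x$.

\begin{theorem}\label{strip}
A subsequence of $\Dd_i$ converges smoothly to the closure $\Dd$ of the graph
of a solution $u$ on $\Omega$.
\end{theorem}

\begin{proof}
Fix $q\in\Omega$ and apply Proposition~\ref{convergence} to $u_i-u_i(q)$. We
must exclude (a). If $w<\pi$, the segment between the two vertices is a chord,
but $X=0$ at its midpoint by symmetry. Every other chord is a line $y=h$ with
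$0<h<w$.

Suppose $X=-\ee_2$ on that line. Let $k=\max\{1,w/\pi\}$. Then $h<k\pi$, and
$1+(\partial_xu_i)^2\ge k^2$ by Corollary~\ref{tilt}. Translate the barrier
$\psi$ of Lemma~\ref{barrier} to $(1,1+2\ell)\times[0,h]$. For large $i$, the
function $u_i-\psi$ tends to $-\infty$ at the lower and lateral edges of this
rectangle, and its $y$-derivative is negative on the upper edge. So it has an
interior maximum, contrary to the lemma.

Suppose $X=\ee_2$ on the line. Consider $u_i-\log\sin x$ on
$P_i\cap\{-2\pi<x<-\pi,\ y\le h\}$. For large $i$, it tends to $+\infty$ at the
lower and lateral edges, and its $y$-derivative is positive on the upper edge.
So it has an interior minimum. Since $\log\sin x$ is a translator, this
contradicts the strong maximum principle.

Thus (b) holds, and $\Dd_i-u_i(q)\ee_3$ converges smoothly by
Proposition~\ref{lines}(iii). On this surface the angle $\theta$ along $Z$
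equals $\alpha_i/2$ at height $-u_i(q)$. By Proposition~\ref{lines}(ii), that
height converges to the one at which the limit surface has $\theta=\pi/2$. So
$\Dd_i$ itself converges.
\end{proof}

\begin{proof}[Proof of Assertion (4) of Theorem~\ref{main}]
Let $w<\pi$. The lattice in~\eqref{double} is generated by $d_+$, which tends
to $(\hat x,w,0)$, and by $(2L_i,0,0)$. Since $P_i\subset\{|x|<L_i\}$ and
$L_i\to\infty$, eventually only the pieces $\Dd_i+nd_+$ meet a given compact
set. Hence $M=\Dd+\ZZ(\hat x,w,0)$, which has the required form.

Let $w\ge\pi$. In~\eqref{single}, the pieces with $n=0$ converge to
$\Dd\cup\rho\Dd$. This is a properly embedded surface without boundary, made of
two simply connected pieces joined along $Z$, so it is a pitchfork. The pieces
with $n<0$ lie in $\{|x|\ge w|\cot\alpha_i|\}$ and disappear. Those with $n>0$
lie in $\{|y|\ge2w\}$, and their boundary lines go off to infinity. By the
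curvature and area bounds in the appendix, they converge smoothly along a
subsequence. This settles the case $w=\pi$.

Finally, put $m(x)=\max u(x,\cdot)$. Over a bounded set, the heights of the
pieces with $n>0$ are values $u_i(x_i,y)$ with $x_i\to\infty$. For each
$R\ge1$, Corollaries~\ref{tilt} and~\ref{sides} give
\begin{equation}\label{sink}
 u_i(x_i,y)\le\max u_i(R,\cdot)\longrightarrow m(R).
\end{equation}
Also $m(R)\le m(1)-\tau_w(R-1)$. So if $w>\pi$, these pieces disappear as well.
\end{proof}

The following supplement is not needed for Theorem~\ref{main}.

\begin{proposition}\label{connected}
If $w=\pi$, then $M$ is connected.
\end{proposition}

\begin{proof}
By~\eqref{sink}, it suffices to show that the decreasing function $m$ is
unbounded below. Suppose otherwise. Apply Proposition~\ref{convergence} to
$u(x+j,y)-u(j,\pi/2)$, $j\to\infty$, on the strip with two $-$ sides.
Lemma~\ref{barrier} excludes (a) as before; we use it below the chord if
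$X=-\ee_2$ and above the chord if $X=\ee_2$. So a subsequence converges, and
along it $m(j)-u(j,\pi/2)$ is bounded by Corollary~\ref{sides}. Hence $u(x,y)$
decreases, as $x\to\infty$, to a solution that depends only on $y$. After
adding a constant, this is $g=\log\sin y$.

The field $Y=e^{-u}(X_g-X)$, where $X_g=(0,\cos y)$, satisfies
\[
 \Div Y=e^{-u}W(1-\nu\cdot\nu_g)\ge0 .
\]
For $x\ge1$, \eqref{lip} and Corollary~\ref{sides} give
$X\cdot\ee_1=O(\sin y)$ and $X\cdot\ee_2-\cos y=O(\sin^2y)$, since
$1\mp X\cdot\ee_2=\frac12|\nu\pm\ee_2|^2$. Also $e^{-u}\le1/\sin y$. So $Y$ has
no flux through the horizontal sides, while $Y\cdot\ee_1$ is nonnegative and
bounded, and tends to $0$ pointwise on $x=j$ along the subsequence. Integrating
over $1<x<j$ shows that $\nu=\nu_g$ for $x>1$. By analyticity $u-g$ is
constant, which is impossible because $u$ has a $+$ side.
\end{proof}

\section{The Limit as $\alpha$ Tends to $0$}\label{zero}

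\begin{proof}[Proof of Assertion (5) of Theorem~\ref{main}]
As $\alpha\to0$, both $P$ and its left side converge to the positive $x$-axis,
and $L\to\infty$. By Proposition~\ref{lines}(iii), $\Dd\cup\rho\Dd$ converges
smoothly to the plane $y=0$.

{\bf Case 1: $w<\pi$.} The lattice in~\eqref{double} is generated by $d_-$,
which is bounded by~\eqref{length}, and by $(2L,0,0)$. Also
$P\subset\{0<x<2L\}$ and $\rho\Dd=\Dd+d_--(2L,0,0)$. So in a given compact set,
$\Ss_{\alpha,w}$ eventually coincides with $(\Dd\cup\rho\Dd)+\ZZ d_-$. This
converges to the planes $y=nw$.

{\bf Case 2: $w\ge\pi$.} For fixed $\alpha$, Proposition~\ref{lines}(i)
and~\eqref{single} show that $\Ss_{\alpha,w}+h\ee_3$ converges smoothly to the
planes $y=nw$ as $h\to\infty$. The same is therefore true of
$\Ss_{\alpha,w}+h(\alpha)\ee_3$ as $\alpha\to0$, if $h(\alpha)$ grows fast
enough.

It remains to show that, without this translation, the pieces $\Dd^n$ with
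$n\ne0$ disappear. For $n>0$ they lie in $\{x\ge2w\cot\alpha\}$. For $n<0$, let
$c$ be as in Corollary~\ref{sides} and let $x_0=(2w-c)\cot\alpha$. The function
$u(x_0,\cdot)$ attains its maximum $z_0$ at some $y_0\in[c,w-c]$. Since
$u_x<0$, the part of $\Dd^n$ over $\{x\ge-c\cot\alpha\}$ lies in
$\{z\le z_0\}$. So it suffices to prove that $z_0\to-\infty$.

The ray from the origin through $(x_0,w-c)$ has slope $\gamma\tan\alpha$, where
$\gamma=(w-c)/(2w-c)<1/2$. Let $T\subset P$ be the triangle bounded by this
ray, the $+$ side of $P$, and the line $y=y_0$. Take orthonormal coordinates
$(s,t)$ in which the ray is the positive $s$-axis and $0<t<w$ on $T$. On the
upper edge of $T$ we have $c\cot\alpha\le x\le x_0$. Hence $u\ge z_0$ and
$s\ge\frac c2\cot\alpha$ there. For small $\delta>0$, the function
$u-g_{2w}(s,t-\delta)$ tends to $+\infty$ at the other two edges of
$T\cap\{t>\delta\}$. The maximum principle gives, as $\delta\to0$,
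\begin{equation}\label{lower}
 u\ge g_{2w}(s,t)+z_0+\tfrac12c\,\tau_{2w}\cot\alpha\qquad\text{on }T.
\end{equation}

Because $\Dd$ converges smoothly to a half-plane, its section by $z=0$ contains
a curve $y=f(x)$, $0\le x\le1$, with $f(0)=0$, $f'(0)=\tan(\alpha/2)$, and
$f''\to0$ uniformly. The point $(\alpha,f(\alpha))$ has $s=O(\alpha)$ and
$t=(\frac12-\gamma+o(1))\alpha^2$. So it lies in $T$, and $u=0$ there.
Evaluating~\eqref{lower} at this point gives
\[
 z_0\le-\tfrac12c\,\tau_{2w}\cot\alpha+O(|\log\alpha|)\longrightarrow-\infty,
\]
since $\tau_{2w}>0$.
\end{proof}

\appendix

\section{Curvature Bounds and Boundary Regularity}

Schoen's estimate~\cite{Sch} states that, in a fixed compact region of a
Riemannian $3$-manifold, a two-sided stable minimal surface satisfies
$|A|\le C/r$ at points whose distance from its edge is at least $r\in(0,1]$.
Here $A$ is the second fundamental form.

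\begin{lemma}\label{curvature}
At a point of a translating graph whose distance from the edge is at least
$r\in(0,1]$, we have $|A|\le C\nu_3/r$ for an absolute constant $C$.
Consequently~\eqref{lip} holds.
\end{lemma}

\begin{proof}
Translate the point to the origin. On the graph, $\nu_3$ is a positive solution
of the Jacobi equation $\Delta\nu_3-\ee_3\cdot\nabla\nu_3+|A|^2\nu_3=0$, so the
graph is stable in Ilmanen's metric. Thus $|A|\le C/r$ within distance $r/2$.
Harnack's inequality and the interior gradient estimate for the Jacobi equation
then give $|\nabla\nu_3|\le C\nu_3/r$ at the origin.

If $\nu_3\ge1/2$, we are done. Otherwise the tangential part $\ee_3^\top$ has
length at least $1/2$. Now $|A(\ee_3^\top,\cdot)|=|\nabla\nu_3|$ and
$|\operatorname{tr}A|=\nu_3$, and a symmetric $2\times2$ matrix is controlled
by its trace and one row. This proves the estimate. For~\eqref{lip}, note that
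a unit vector in the plane lifts to a tangent vector of length at most
$1/\nu_3$.
\end{proof}

The next theorem collects the regularity results we quote. Consider
$2$-dimensional locally integral currents in $\RR^3$, of multiplicity one, each
bounded by finitely many vertical lines of multiplicity one. Area refers to a
fixed smooth metric.

\begin{theorem}\label{gmt}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item If such a current minimizes area, then its support is a smooth embedded
surface whose boundary consists of those lines.
\item Suppose that such minimizers have locally bounded areas and converge
weakly to another current of the kind described, and that the boundary lines
converge one-to-one, apart from lines that leave every compact set. Then the
convergence is smooth, up to the boundary.
\end{enumerate}
\end{theorem}

Assertion (1) is interior regularity \cite[\S37]{Sim} together with the theorem
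of Hardt and Simon~\cite{HS}; see~\cite{Ste} for Riemannian metrics. For (2),
the limit minimizes area and the area measures converge \cite[\S34]{Sim}, so
(1) and Allard's interior and boundary theorems \cite{All72,All75} apply.

\begin{proof}[Proof of Proposition~\ref{lines}]
We use Ilmanen's metric. The field $e^{-z}\nu(x,y)$ on $\Omega\times\RR$ has
Euclidean divergence zero, so it calibrates the graph. Let
$\Omega'\Subset\Omega$ be convex. By the divergence theorem, the area of the
graph in $\Omega'\times(-R,R)$ is at most the area of the boundary of that set.
This gives local area bounds independent of $u$ and $\Omega$. Nearest-point
projection onto $\overline{\Omega'}\times\RR$ preserves $z$ and does not
increase area, so the graph over $\Omega'$ minimizes area in all of $\RR^3$.
Exhausting $\Omega$, we see that the whole graph does.

Let $E\subset\Omega\times\RR$ be the region below the graph, and let $F$ be the
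union of the vertical faces over the $+$ sides, oriented outward. As currents,
\begin{equation}\label{current}
 [\Dd]=\partial[E]-[F].
\end{equation}
So $\partial[\Dd]=-\partial[F]$ consists of the lines $V\times\RR$, each with
multiplicity one, and $\Dd$ is smooth by Theorem~\ref{gmt}(1). In each
convergence statement of (i) and (iii), the sets $E$ converge locally in
measure and the faces $F$ converge. Thus~\eqref{current} identifies the weak
limit as the one asserted, and Theorem~\ref{gmt}(2) makes the convergence
smooth.

For (ii), take $v=0$, with the $-$ side along the positive $x$-axis and
$a=(\cos\beta,\sin\beta)$. Let $\eta$ be the inward conormal along $Z$. The
Jacobi field $\nu_3$ is positive in the interior and vanishes on $Z$. By Hopf's
lemma, $A(\ee_3,\eta)\ne0$, that is, $\theta'\ne0$. Since $A(\ee_3,\ee_3)=0$,
also $\det A\ne0$. By (i), $\theta$ tends to $0$ and $\beta$ as $z$ tends to
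$-\infty$ and $+\infty$. By (i) and Corollary~\ref{sides}, $X\to\ee_2$ along
$Z$ as $z\to-\infty$, so $X=(-\sin\theta,\cos\theta)$ on $Z$. Finally, (i)
shows that $\nu$ is uniformly continuous near $Z$. Hence every limit of $X$ at
$v$ has this form with $0\le\theta\le\beta$, and
$X\cdot a=\sin(\beta-\theta)\ge0$.
\end{proof}

\begin{thebibliography}{HIMW19}

\bibitem[All72]{All72} W. K. Allard, \emph{On the first variation of a
varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem[All75]{All75} W. K. Allard, \emph{On the first variation of a
varifold: boundary behavior}, Ann. of Math. \textbf{101} (1975), 418--446.

\bibitem[FO64]{FO} R. Finn and R. Osserman, \emph{On the Gauss curvature of
non-parametric minimal surfaces}, J. Analyse Math. \textbf{12} (1964),
351--364.

\bibitem[HS79]{HS} R. Hardt and L. Simon, \emph{Boundary regularity and
embedded solutions for the oriented Plateau problem}, Ann. of Math.
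\textbf{110} (1979), 439--486.

\bibitem[HIMW19]{HIMW} D. Hoffman, T. Ilmanen, F. Mart\'in and B. White,
\emph{Graphical translators for mean curvature flow}, Calc. Var. Partial
Differential Equations \textbf{58} (2019); arXiv:1805.10860.

\bibitem[HMW22]{HMW} D. Hoffman, F. Mart\'in and B. White, \emph{Scherk-like
translators for mean curvature flow}, J. Differential Geom. \textbf{122}
(2022); arXiv:1903.04617.

\bibitem[Ilm94]{Ilm} T. Ilmanen, \emph{Elliptic regularization and partial
regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108}
(1994), no.~520.

\bibitem[JS66]{JS} H. Jenkins and J. Serrin, \emph{Variational problems of
minimal surface type II}, Arch. Rational Mech. Anal. \textbf{21} (1966),
321--342.

\bibitem[L\'op18]{Lop} R. L\'opez, \emph{The translating soliton equation},
arXiv:1812.00592.

\bibitem[MSTW24]{MSTW} F. Mart\'in, M. S\'aez, R. Tsiamis and B. White,
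\emph{Classification of semigraphical translators}, arXiv:2411.16889.

\bibitem[Maz04]{Maz} L. Mazet, \emph{The Dirichlet problem for the minimal
surfaces equation and the Plateau problem at infinity}, J. Inst. Math. Jussieu
\textbf{3} (2004), 397--420.

\bibitem[Sch83]{Sch} R. Schoen, \emph{Estimates for stable minimal surfaces in
three-dimensional manifolds}, Seminar on Minimal Submanifolds, Ann. of Math.
Stud. \textbf{103}, Princeton Univ. Press, 1983, 111--126.

\bibitem[Ser69]{Ser} J. Serrin, \emph{The problem of Dirichlet for quasilinear
elliptic differential equations with many independent variables}, Philos.
Trans. Roy. Soc. London Ser. A \textbf{264} (1969), 413--496.

\bibitem[Sim83]{Sim} L. Simon, \emph{Lectures on Geometric Measure Theory},
Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.

\bibitem[SX20]{SX} J. Spruck and L. Xiao, \emph{Complete translating solitons
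to the mean curvature flow in $\RR^3$ with nonnegative mean curvature}, Amer.
J. Math. \textbf{142} (2020), 993--1015.

\bibitem[Ste22]{Ste} S. Steinbr\"uchel, \emph{Boundary regularity of minimal
oriented hypersurfaces on a manifold}, ESAIM Control Optim. Calc. Var.
\textbf{28} (2022); arXiv:2005.05180.

\bibitem[Wan11]{Wang} X.-J. Wang, \emph{Convex solutions to the mean curvature
flow}, Ann. of Math. \textbf{173} (2011), 1185--1239.

\end{thebibliography}

\end{document}
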